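\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Coverage Function Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an oracle for a set function $f:2^V\to\mathbb{R}$, we consider the problem of deciding whether $f$ is a coverage function or differs from every coverage function on a constant fraction of the subsets of $V$. Chakrabarty and Huang conjectured that this requires exponentially many oracle calls. We show that $2^{\Omega(n/\log^2 n)}$ calls are necessary, where $n=|V|$, which proves the conjecture up to a factor $O(\log^2 n)$ in the exponent. The bound holds for adaptive algorithms with two-sided error, even if $f$ is known to be monotone and submodular. In contrast, submodularity itself can be tested with $2^{O(\sqrt n\log n)}$ calls.

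When the range of $f$ is $\{0,1,\ldots,d\}$, we show that $d^{\Omega(1/\log\log\log d)}$ calls are necessary, while $O(nd)$ calls are known to suffice.

Both results come from a bound on the number of zeros of certain multilinear polynomials whose monomials are indexed by the paths of a layered graph.
\end{abstract}

\section{Introduction}\label{intro-sec}

Let $V$ be a finite set with $n=|V|$. A set function $f:2^V\to\mathbb{R}$ is called a {\em coverage function} if there are a finite set $\Omega$, nonnegative weights $w$ on $\Omega$, and subsets $A_v\subseteq\Omega$ $(v\in V)$ such that
\begin{equation}\label{cov:eq}
 f(X)=w\Bigl(\,\bigcup_{v\in X}A_v\Bigr)
\end{equation}
for all $X\subseteq V$. Every coverage function is monotone and {\em submodular}, i.e., $f(X)+f(Y)\geq f(X\cap Y)+f(X\cup Y)$ for all $X,Y\subseteq V$. Coverage functions serve as objectives of covering problems and as valuations in combinatorial auctions, and they often admit stronger results than general submodular functions. For example, they have polynomial-size sketches of arbitrarily small relative error \cite{BDFKNR}, whereas monotone submodular functions do not \cite{BH}. It is thus natural to ask whether one can check that a given oracle represents a coverage function.

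The standard framework for such questions is property testing. A function $f$ is {\em $\varepsilon$-far} from a class if it differs from each member of the class on more than $\varepsilon2^n$ sets. The testing of submodularity was raised by Parnas, Ron and Rubinfeld \cite{PRR}. Seshadhri and Vondr\'ak \cite{SV} gave a tester with $(1/\varepsilon)^{O(\sqrt n\log n)}$ oracle calls, and lower bounds were recently obtained by Palit and Yoshida \cite{PY}. Subadditivity also has a tester with $2^{O(\sqrt n\log n)}$ calls for constant $\varepsilon$ \cite{BK}. If the distance is instead measured in an $\ell_p$ norm, then both submodularity and coverage of $[0,1]$-valued functions can be tested with a number of calls independent of $n$ \cite{BB}.

This paper studies the following problem.
\begin{equation}\label{test:prob}
\begin{array}{ll}
\multicolumn{2}{l}{\mbox{\sc Coverage Function Testing}}\\[.08cm]
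\mbox{Input:}&\mbox{A function $f:2^V\to\mathbb{R}$ and a real $\varepsilon>0$,}\\[.08cm]
\mbox{Output:}&\mbox{``Yes'' if $f$ is a coverage function, and}\\
&\mbox{``No'' if $f$ is $\varepsilon$-far from the coverage functions.}
\end{array}
\end{equation}
The algorithm accesses $f$ through a value oracle. It may be randomized and adaptive, and it may err with probability $1/3$ in either case.

The problem was raised by Seshadhri, who attributes it to Nisan (see \cite{CH}). The closest earlier work is that of Chakrabarty and Huang \cite{CH}. They reconstruct a coverage function with $O(n|\Omega|)$ oracle calls, which solves (\ref{test:prob}) when $\Omega$ is small. They also give a non-coverage function for which no certificate of this fact has fewer than $2^{n-1}$ values. Moreover, they prove an exponential lower bound for a different distance, which counts the negative weights in the unique signed representation of $f$. That distance does not tell how many {\em values} of $f$ have to be changed, and they conjectured that an exponential bound also holds for (\ref{test:prob}). To our knowledge, the conjecture has remained open. Note that it cannot be settled by functions that are far from submodular, since the tester of \cite{SV} detects those in subexponential time.

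\subsection*{Our Contributions}

We obtain the following results.
\begin{enumerate}
\item For $\varepsilon=10^{-4}$, the coverage function testing requires $2^{\Omega(n/\log^2n)}$ oracle calls, even if the input is promised to be monotone and submodular.
\item If the range of the input is $\{0,1,\ldots,d\}$ and $n\geq\log^2d$, then it requires $d^{\Omega(1/\log\log\log d)}$ oracle calls.
\item Let a multilinear polynomial have a positive coefficient on every path through a complete layered graph, and a nonnegative coefficient on every set that lies in no such path. If the width of the graph is at least a constant times the logarithm of its length, then the polynomial is nonzero on more than a $10^{-4}$ fraction of the Boolean cube.
\end{enumerate}

Since $2^n$ calls always suffice, the first result determines the exponent up to a factor $O(\log^2n)$. We do not remove this factor. The result also shows that coverage is much harder to test than submodularity or subadditivity. The second result rules out testers with $\mathrm{poly}(n,\log d)$ calls. The third is the main step in the proofs of the other two.

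Our indistinguishability proof resembles the adversary argument by which Ishii and Makino \cite{IM} proved the intractability of posimodular function minimization: a short list of oracle calls misses some hidden part of the domain, and the function can be altered there without changing any answer. We make such an alteration for all paths of a layered graph at once. The use of large weights on small sets to conceal negative weights on large sets is due to Chakrabarty and Huang \cite{CH}. What is new is the choice of these sets, together with the proof that the resulting function cannot be repaired by changing few values. That proof exposes the variables block by block, as do the anti-concentration inequalities for polynomials in \cite{CTV,MNV}. Those inequalities give nothing beyond logarithmic degree, while our paths have nearly linear length.

Section~\ref{prelim-sec} fixes notation and proves a preparatory lemma. Section~\ref{hard-sec} constructs the hard instances and derives the first two results from the third. Section~\ref{zero-sec} proves the third result.

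\section{Preliminaries}\label{prelim-sec}

Every function $h:2^V\to\mathbb{R}$ has a unique representation
\[
 h(X)=\sum_{T\subseteq X}\hat h(T),
\]
and we call the reals $\hat h(T)$ the {\em coefficients} of $h$. For $X,S\subseteq V$, let
\[
 Q(X,S)=\{Y\subseteq V\mid Y\setminus S=X\setminus S\}.
\]
By inclusion--exclusion, we have
\begin{equation}\label{der:eq}
 \sum_{Y\in Q(X,S)}(-1)^{|S\setminus Y|}h(Y)=\sum_{R\subseteq X\setminus S}\hat h(S\cup R).
\end{equation}
For $g:2^V\to\mathbb{R}$, define
\begin{equation}\label{star:eq}
 g^*(X)=g(V)-g(V\setminus X)=\sum_{T:\,T\cap X\neq\emptyset}\hat g(T).
\end{equation}
Group the elements $\omega\in\Omega$ in (\ref{cov:eq}) according to the set $T=\{v\mid\omega\in A_v\}$. This shows that the coverage functions are exactly the functions $g^*$ such that $\hat g(T)\geq0$ for all $T\neq\emptyset$.

The next lemma is our only means of exploiting nonnegative coefficients.

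\begin{lemma}\label{cube:lem}
Let $X,S\subseteq V$. Suppose that $\hat h(T)\geq0$ for all $T\supseteq S$, and that $\hat h(S\cup R)>0$ for some $R\subseteq X\setminus S$. Then $h(Y)\neq0$ for some $Y\in Q(X,S)$.
\end{lemma}
\begin{proof}
The right-hand side of (\ref{der:eq}) is positive.
\end{proof}

We write $[\,\cdot\,]$ for the indicator of a condition. We also use the Chernoff bound $\Pr[Z\leq\E Z/2]\leq e^{-\E Z/8}$, which holds for any sum $Z$ of independent $0$-$1$ random variables.

\section{Hardness of the coverage function testing}\label{hard-sec}

Let $k\geq3$ and $D$ be integers with
\begin{equation}\label{par:eq}
 D\geq64\ln(100k)\quad\mbox{and}\quad kD^2\leq n.
\end{equation}
Consider a directed graph with one vertex at level $0$, called the {\em source}, and $D$ vertices at each of the levels $1,\ldots,k$. It contains all arcs from level $t-1$ to level $t$, for $t=1,\ldots,k$. We identify the arcs with distinct elements of $V$. Let $V_t$ be the set of arcs entering level $t$, and let $V_{k+1}$ be the set of remaining elements of $V$.

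Let $\cP$ be the family of arc sets of the paths from the source to level $k$, and let $N=|\cP|=D^k$. Define
\[
 \cT=\{T\mid T\subseteq P\mbox{ for some }P\in\cP\}\quad\mbox{and}\quad\cF=\cT\setminus\cP.
\]
Note that $|\cF|<2^kN$. Let $K=16\cdot2^kN^2$ and $\Xi=\{N,N+1,\ldots,N+K-1\}^{\cF}$. For $\xi\in\Xi$, define
\[
 g^{\pm}_\xi(X)=\sum_{T\in\cF:\,T\subseteq X}\xi_T\ \pm\ p(X),
 \qquad\mbox{where }\ p(X)=|\{P\in\cP\mid P\subseteq X\}|,
\]
and let $f^{\pm}_\xi=(g^{\pm}_\xi)^*$.

\begin{claim}\label{basic:cl}
$f^+_\xi$ is a coverage function, and $f^-_\xi$ is monotone and submodular. Both take values in $\{0,1,\ldots,D^{5k}\}$.
\end{claim}
\begin{proof}
The first statement holds because all coefficients of $g^+_\xi$ are nonnegative.

Consider the right-hand side of (\ref{der:eq}) for $h=g^-_\xi$ and $|S|\in\{1,2\}$. If $S\notin\cT$, all its terms vanish. Otherwise $S\in\cF$ by $k\geq3$, so it contains the term $\xi_S\geq N$, while its negative terms sum to at least $-N$. Thus it is nonnegative in both cases. This means that $g^-_\xi$ is monotone and $-g^-_\xi$ is submodular, and hence $f^-_\xi$ is monotone and submodular.

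Finally, both functions are integer-valued and vanish at $\emptyset$. They are at most $|\cF|(N+K)+N\leq17\cdot4^kN^3\leq N^5$.
\end{proof}

We first show that few oracle calls cannot tell the two signs apart.

\begin{lemma}\label{hide:lem}
Let $\xi$ be uniformly distributed in $\Xi$. Any algorithm that makes at most $2^k-2$ oracle calls satisfies
\[
 \Pr[\mbox{it accepts }f^-_\xi]\geq\Pr[\mbox{it accepts }f^+_\xi]-\tfrac14.
\]
\end{lemma}
\begin{proof}
By fixing its random bits, we may assume that the algorithm is a decision tree. Consider a leaf, and let $X_1,\ldots,X_q$ be the sets called on the way to it. Put $Y_0=V$ and $Y_i=V\setminus X_i$. By (\ref{star:eq}), the answers are determined by the values of $g^\pm_\xi$ at $Y_0,\ldots,Y_q$.

Since $q+1<2^k$, each $P\in\cP$ has a subset $A_P$ that is different from all the sets $Y_i\cap P$. Hence, for every $i$,
\[
 0=[Y_i\cap P=A_P]=\sum_{T:\,A_P\subseteq T\subseteq P}(-1)^{|T\setminus A_P|}\,[T\subseteq Y_i].
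\]
Solve this for $[P\subseteq Y_i]$ and sum over $P\in\cP$. We obtain an integer vector $\lambda\in[-N,N]^{\cF}$, depending only on the leaf, such that
\[
 p(Y_i)=\sum_{T\in\cF:\,T\subseteq Y_i}\lambda_T\qquad(i=0,\ldots,q).
\]

Call $\xi$ {\em central} if $3N\leq\xi_T\leq K-N-1$ for all $T\in\cF$. If $\xi$ is central and $f^+_\xi$ leads to our leaf, then $\xi'=\xi+2\lambda$ belongs to $\Xi$, and $g^-_{\xi'}(Y_i)=g^+_\xi(Y_i)$ for all $i$. Therefore $f^-_{\xi'}$ leads to the same leaf. As $\xi\mapsto\xi'$ is injective, the probability that $f^-_\xi$ reaches the leaf is at least the probability that $\xi$ is central and $f^+_\xi$ reaches it.

Now sum over the accepting leaves. The probability that $\xi$ is not central is at most $|\cF|\cdot4N/K\leq1/4$.
\end{proof}

It remains to see that $f^-_\xi$ is far from the coverage functions.

\begin{definition}
A function $h:2^V\to\mathbb{R}$ is {\em admissible} if $\hat h(P)>0$ for all $P\in\cP$, and $\hat h(T)\geq0$ for all $T\notin\cT$.
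\end{definition}

The coefficients on $\cF$ are unrestricted. The following theorem is proved in Section~\ref{zero-sec}.

\begin{theorem}\label{zero:th}
Under $(\ref{par:eq})$, every admissible function is nonzero on more than $10^{-4}\cdot2^n$ sets.
\end{theorem}

\begin{lemma}\label{far:lem}
For every $\xi\in\Xi$, $f^-_\xi$ is $10^{-4}$-far from the coverage functions.
\end{lemma}
\begin{proof}
Let $g^*$ be a coverage function, where $\hat g(T)\geq0$ for all $T\neq\emptyset$. Define $h(X)=f^-_\xi(V\setminus X)-g^*(V\setminus X)$. By (\ref{star:eq}), $h$ and $g-g^-_\xi$ differ by a constant. Thus $\hat h(P)=\hat g(P)+1>0$ for $P\in\cP$, and $\hat h(T)=\hat g(T)\geq0$ for $T\notin\cT$. Hence $h$ is admissible, and Theorem~\ref{zero:th} applies.
\end{proof}

A correct algorithm for $\varepsilon=10^{-4}$ accepts every $f^+_\xi$ with probability at least $2/3$. By Lemma~\ref{far:lem}, it accepts every $f^-_\xi$ with probability at most $1/3$. Since $2/3-1/4>1/3$, Lemma~\ref{hide:lem} shows that it makes at least $2^k-1$ oracle calls. For large $n$, the choice $D=\lceil64\ln(100n)\rceil$ and $k=\lfloor n/D^2\rfloor$ satisfies (\ref{par:eq}). Together with Claim~\ref{basic:cl}, this gives our main result.

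\begin{theorem}\label{main:th}
Any algorithm for the coverage function testing with $\varepsilon\leq10^{-4}$ requires $2^{\Omega(n/\log^2n)}$ oracle calls, even if the input is promised to be monotone and submodular.
\end{theorem}

We now turn to inputs with range $\{0,1,\ldots,d\}$. A coverage function with this range has integer weights in (\ref{star:eq}), so it has a representation with $|\Omega|\leq d$. The algorithm of \cite{CH} therefore yields a tester with $O(nd)$ calls for constant $\varepsilon$. For a lower bound, take
\[
 D=\lceil64\ln(100\log_2d)\rceil\quad\mbox{and}\quad k=\Bigl\lfloor\frac{\log_2d}{5\log_2D}\Bigr\rfloor.
\]
If $d$ is large and $n\geq\log^2d$, then (\ref{par:eq}) holds and $D^{5k}\leq d$. The same argument gives the following.

\begin{theorem}\label{range:th}
Suppose that the input has range $\{0,1,\ldots,d\}$ and $n\geq\log^2d$. Then the coverage function testing with $\varepsilon\leq10^{-4}$ requires $d^{\Omega(1/\log\log\log d)}$ oracle calls.
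\end{theorem}

\section{Zeros of admissible functions}\label{zero-sec}

In this section, we prove Theorem~\ref{zero:th}. It may seem simpler to replace the paths by all sets of size $k$. The following example shows that this cannot work once $k$ is much larger than $\sqrt n$.

\begin{example}
Let $q$ be the polynomial of degree less than $k$ that agrees with $2^x$ at the $k$ integers closest to $n/2$, and let $h(X)=2^{|X|}-q(|X|)$. Then $\hat h(T)=1$ whenever $|T|\geq k$. However, by Chebyshev's inequality, $h$ is nonzero on only an $O(n/k^2)$ fraction of the sets.
\end{example}

From now on, $h$ is an admissible function, $X$ is a uniformly random subset of $V$, and
\[
 s=\Pr[h(X)\neq0].
\]
Let $V_{\geq t}=V_t\cup\dots\cup V_{k+1}$. We say that a quantity {\em depends only on $V_{\geq t}$} if it is determined by $X\cap V_{\geq t}$.

We expose $X$ from the last layer to the first, and follow the nonzero coefficients as they move toward the source. If the coefficients outside $\cT$ vanish, then each layer loses only $e^{-\Omega(D)}$, because different vertices have disjoint sets of outgoing arcs. The coefficients outside $\cT$ can cause further losses. We record these in a bounded potential (Section~\ref{pot-sec}), and show that its expectation is small unless $s$ is large (Section~\ref{charge-sec}).

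\subsection{Live stems and clean stems}

A {\em stem} of length $t$ $(0\leq t\leq k)$ is the arc set of a path from the source to level $t$. In particular, $\emptyset$ is the only stem of length $0$. For a stem $u$ of length $t$, define
\[
 h_u(X)=\sum_{R\subseteq X\cap V_{\geq t+1}}\hat h(u\cup R).
\]
We have $h_\emptyset=h$, and admissibility gives $h_P(X)\geq\hat h(P)>0$ for all $P\in\cP$.

Let $u$ be a stem of length $t\leq k-1$. The $D$ arcs that leave its last vertex form its {\em star} $\Gamma(u)\subseteq V_{t+1}$. The stems $ue=u\cup\{e\}$ with $e\in\Gamma(u)$ are its {\em children}. Define
\begin{equation}\label{ell:eq}
 \ell_u(X)=\sum_{R\subseteq X\cap V_{\geq t+2}}\hat h(u\cup R)+\sum_{e\in X\cap\Gamma(u)}h_{ue}(X).
\end{equation}
We call $u$ {\em live} at $X$ if $h_{ue}(X)\neq0$ for some $e\in\Gamma(u)$. This depends only on $V_{\geq t+2}$, and stems of length $k-1$ are always live.

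Fix a linear order on $V$ in which $V_i$ precedes $V_j$ for $i<j$. A {\em deviation} for $u$ is a set $H\subseteq V_{t+1}$ that consists either of two arcs or of one arc outside $\Gamma(u)$. It is {\em active} at $X$ if $\hat h(u\cup H\cup R)>0$ for some $R\subseteq X$ whose elements all come after the last element of $H$. Note that $H\subseteq X$ is not required.

We call $u$ {\em clean} at $X$ if no deviation for $u$ is active. This depends only on $V_{\geq t+1}$. If $u$ is not clean, let $H(u,X)$ be an active deviation whose last element is as late as possible, where ties are broken by a fixed order of the deviations.

\begin{lemma}\label{stem:lem}
For a stem $u$ of length $t\leq k-1$, we have the following three statements.
\begin{enumerate}
\item[$(i)$] If $u$ is clean at $X$, then $h_u(X)=\ell_u(X)$.
\item[$(ii)$] Suppose that $u$ is not clean at $X$, and that $Y$ agrees with $X$ after the last element of $H(u,X)$. Then $u$ is not clean at $Y$, and $H(u,Y)=H(u,X)$.
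\item[$(iii)$] Fix $X\cap V_{\geq t+2}$ so that $u$ is live. Then $\ell_u(X)$ is determined by $X\cap\Gamma(u)$, and is nonzero with probability at least $1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ The difference $h_u(X)-\ell_u(X)$ is the sum of $\hat h(u\cup R)$ over those $R\subseteq X\cap V_{\geq t+1}$ for which $R\cap V_{t+1}$ is neither empty nor a single arc of $\Gamma(u)$. For such an $R$ we have $u\cup R\notin\cT$, and so $\hat h(u\cup R)\geq0$. If this coefficient were positive, then the first two arcs of $R\cap V_{t+1}$, or its only arc, would form an active deviation.

$(ii)$ Any deviation that ends no earlier than $H(u,X)$ is active at $X$ if and only if it is active at $Y$.

$(iii)$ By (\ref{ell:eq}), $\ell_u$ is a nonconstant affine function of the independent variables $[e\in X]$, $e\in\Gamma(u)$.
\end{proof}

\begin{lemma}\label{root:lem}
$\Pr[\emptyset\mbox{ is live}]\leq10s$.
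\end{lemma}
\begin{proof}
Every deviation for $\emptyset$ consists of two arcs of $V_1$, and so no superset of it is in $\cT$. By Lemma~\ref{stem:lem}$(ii)$, the sets at which $\emptyset$ is not clean are partitioned into the families $Q(X,H(\emptyset,X))$, each of size four. By Lemma~\ref{cube:lem}, $h$ is nonzero somewhere in each of them. Thus $\emptyset$ fails to be clean with probability at most $4s$. Lemma~\ref{stem:lem}$(iii)$ and $(i)$ now give
\[
 \tfrac12\Pr[\emptyset\mbox{ is live}]\leq\Pr[\ell_\emptyset(X)\neq0]\leq s+4s.\qedhere
\]
\end{proof}

\subsection{Propagation of live stems}\label{pot-sec}

We define a potential $U_u=U_u(X)$ for the stems of length at most $k-1$. Let $U_u=0$ if $u$ has length $k-1$. For a stem $u$ of length $t\leq k-2$, we write $\avg_v$ and $\var_v$ for the mean and the variance over its $D$ children $v$, with $X$ fixed. Let $\nu_u$ be the fraction of its children that are not clean, and set
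\begin{equation}\label{U:eq}
 \bar U_u=\avg_vU_v,\qquad m_u=\nu_u\,[\bar U_u\leq1],\qquad U_u=\bar U_u+m_u,\qquad\sigma_u^2=\var_vU_v.
\end{equation}
By backward induction on $t$, we see that
\begin{equation}\label{dep:eq}
\begin{array}{l}
 \nu_u,\ m_u\mbox{ and }U_u\mbox{ depend only on }V_{\geq t+2},\mbox{ and}\\[.08cm]
 \bar U_u\mbox{ and }\sigma_u\mbox{ depend only on }V_{\geq t+3}.
\end{array}
\end{equation}
Let $\E_t$ denote the expectation over $X$ and an independent, uniformly random stem $u$ of length $t$. A uniformly random child of such a stem is a uniformly random stem of length $t+1$. Hence
\begin{equation}\label{M:eq}
 M:=\E\,U_\emptyset=\sum_{t=0}^{k-2}\E_t\,m_u.
\end{equation}
The purpose of the factor $[\bar U_u\leq1]$ in (\ref{U:eq}) is to make the following lemma true.

\begin{lemma}\label{var:lem}
$\sum_{t=0}^{k-2}\E_t\,\sigma_u^2\leq3M-\E\,U_\emptyset^2$.
\end{lemma}
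\begin{proof}
We have $m_u\leq1$, and $m_u>0$ only if $\bar U_u\leq1$. Thus $U_u^2\leq\bar U_u^2+3m_u$, and
\[
 \sigma_u^2=\avg_vU_v^2-\bar U_u^2\leq\avg_vU_v^2-U_u^2+3m_u.
\]
Apply $\E_t$ and sum over $t$. The squares telescope, and the lemma follows from (\ref{M:eq}).
\end{proof}

Let $\psi(x)=(\max\{1-x,0\})^2$ for $x\geq0$. This function is convex, nonincreasing, and at most $1$. Since its square root is $1$-Lipschitz, we have
\begin{equation}\label{psi:eq}
 \psi(y)\leq2\psi(x)+2(y-x)^2.
\end{equation}
Define
\[
 \delta_u=[u\mbox{ is not live}]\cdot\psi(U_u).
\]

\begin{lemma}\label{step:lem}
Every stem $u$ of length $t\leq k-2$ satisfies
\[
 \E\,\delta_u\leq\E\bigl(\avg_v\delta_v+2\sigma_u^2+16m_u\bigr)+e^{-D/64}.
\]
\end{lemma}
\begin{proof}
We prove the inequality conditionally on $X\cap V_{\geq t+3}$. This fixes $\bar U_u$ and $\sigma_u$. It also fixes, for each child $v$, the values $U_v$ and $\delta_v$ and whether $v$ is live. If $\bar U_u>1$, then $\delta_u=0$ and there is nothing to prove. We thus assume that $\bar U_u\leq1$, so that $m_u=\nu_u$. Let $\alpha$ be the probability that $u$ is live. Since $U_u\geq\bar U_u$, we have
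\begin{equation}\label{delta:eq}
 \E\,\delta_u\leq(1-\alpha)\,\psi(\bar U_u).
\end{equation}

Let $r$ be the number of live children, and let $Z$ count the live children $v$ with $\ell_v(X)\neq0$. The children end at distinct vertices, so their stars are disjoint. By Lemma~\ref{stem:lem}$(iii)$, $Z$ is a sum of $r$ independent $0$-$1$ variables, and $\E Z\geq r/2$. If one of the children counted by $Z$ is clean, then $u$ is live by Lemma~\ref{stem:lem}$(i)$. Therefore,
\begin{equation}\label{Z:eq}
 Z\leq D\nu_u\quad\mbox{whenever $u$ is not live.}
\end{equation}
We distinguish two cases.

{\bf Case $r>D/4$}. Here $\E Z>D/8$. By (\ref{Z:eq}), the Chernoff bound, and Markov's inequality,
\[
 1-\alpha\leq\Pr[Z\leq D/16]+\Pr[\nu_u>1/16]\leq e^{-D/64}+16\,\E\,\nu_u.
\]
The desired inequality follows from (\ref{delta:eq}).

{\bf Case $r\leq D/4$}. Here $Z\leq D/4$, and so (\ref{Z:eq}) implies $[u\mbox{ is live}]\geq4Z/D-4\nu_u$. Hence $\alpha\geq2r/D-4\,\E\,\nu_u$, and (\ref{delta:eq}) gives
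\[
 \E\,\delta_u\leq\Bigl(1-\frac{2r}{D}\Bigr)\psi(\bar U_u)+4\,\E\,\nu_u.
\]
On the other hand, the convexity of $\psi$ and (\ref{psi:eq}) yield
\begin{align*}
 \psi(\bar U_u)\leq\avg_v\psi(U_v)
 &=\avg_v\delta_v+\frac1D\sum_{v\ \mathrm{live}}\psi(U_v)\\
 &\leq\avg_v\delta_v+\frac{2r}{D}\,\psi(\bar U_u)+2\sigma_u^2.
\end{align*}
Combining the two, we obtain $\E\,\delta_u\leq\avg_v\delta_v+2\sigma_u^2+4\,\E\,m_u$.
\end{proof}

\begin{corollary}\label{dead:cor}
$\Pr[\emptyset\mbox{ is not live}]\leq24M+1/100$.
\end{corollary}
\begin{proof}
We have $\delta_u=0$ for the stems of length $k-1$. Average Lemma~\ref{step:lem} over the stems of length $t$, and sum over $t$. By Lemma~\ref{var:lem}, (\ref{M:eq}) and (\ref{par:eq}), we get
\[
 \E\,\delta_\emptyset\leq6M+16M+ke^{-D/64}\leq22M+1/100.
\]
Since $1-\psi(x)\leq2x$, we also have $[\emptyset\mbox{ is not live}]\leq\delta_\emptyset+2U_\emptyset$.
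\end{proof}

\subsection{Bounding the potential}\label{charge-sec}

It remains to bound $M$ in terms of $s$. An active deviation for a child of $u$ gives a nonzero value of $h$ near $X$, provided that $u\subseteq X$. A uniformly random stem is rarely contained in $X$, so we replace it by a random walk inside $X$.

Call a star $\Gamma$ {\em thin} if $|X\cap\Gamma|\leq1$. For $e\in\Gamma$, define
\[
 \pi_e=\left\{\begin{array}{ll}
 1/D&\mbox{if $\Gamma$ is thin,}\\[.08cm]
 {[e\in X]}/|X\cap\Gamma|&\mbox{otherwise.}
 \end{array}\right.
\]
Let $L_u=0$ for the stems of length $k-1$, and for shorter stems let
\[
 L_u=m_u+\sum_{e\in\Gamma(u)}\pi_eL_{ue}.
\]
If $u$ has length $t$, then $L_u$ depends only on $V_{\geq t+1}$. Unfolding the recursion, we have
\begin{equation}\label{L:eq}
 L_\emptyset=\sum_u\rho_um_u,\qquad\mbox{where }\ \rho_u=\prod_{e\in u}\pi_e,
\end{equation}
and the sum is over the stems of length at most $k-2$.

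\begin{lemma}\label{walk:lem}
$\E\,L_\emptyset=M$ and $\E\,L_\emptyset^2\leq6M$.
\end{lemma}
\begin{proof}
Let $\Delta_u=L_u-U_u$, which is $0$ for the stems of length $k-1$. For a stem $u$ of length $t\leq k-2$, we have
\[
 \Delta_u=\sum_{e\in\Gamma(u)}\pi_eL_{ue}-\bar U_u.
\]
Condition on $X\cap V_{\geq t+2}$, which fixes $L_v$ and $U_v$ for all children $v$. Condition further on $j=|X\cap\Gamma(u)|$. If $j\leq1$, then $\sum_e\pi_eL_{ue}=\avg_vL_v$. If $j\geq2$, then this sum is the mean of $j$ of the values $L_v$, sampled without replacement. In both cases it has expectation $\avg_vL_v$ and variance at most $\frac12\var_vL_v$. Hence, conditionally, $\E\,\Delta_u=\avg_v\Delta_v$ and
\begin{align*}
 \E\,\Delta_u^2&\leq(\avg_v\Delta_v)^2+\tfrac12\var_v(\Delta_v+U_v)\\
 &\leq(\avg_v\Delta_v)^2+\var_v\Delta_v+\var_vU_v=\avg_v\Delta_v^2+\sigma_u^2.
\end{align*}
By induction and Lemma~\ref{var:lem}, we get $\E\,\Delta_\emptyset=0$ and $\E\,\Delta_\emptyset^2\leq3M-\E\,U_\emptyset^2$. Therefore $\E\,L_\emptyset=M$ and $\E\,L_\emptyset^2\leq2\,\E\,\Delta_\emptyset^2+2\,\E\,U_\emptyset^2\leq6M$.
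\end{proof}

\begin{lemma}\label{charge:lem}
$M\leq384\,(s+10^{-6})$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the family of sets $X$ such that $h(X)\neq0$ or some star is thin at $X$. There are at most $kD$ stars, and each is thin with probability $(D+1)2^{-D}$. Since (\ref{par:eq}) implies $k\leq e^{D/64}$ and $D\geq365$, we have $\Pr[X\in\mathcal B]\leq s+10^{-6}$.

For a stem $u$ of length $t\leq k-2$ and an arc $e\in\Gamma(u)$, define
\[
 \omega_{u,e}(X)=\frac1D\,\rho_u\cdot[\bar U_u\leq1]\cdot[ue\mbox{ is not clean}].
\]
By (\ref{U:eq}) and (\ref{L:eq}), we have $L_\emptyset=\sum_{u,e}\omega_{u,e}$. We claim that
\begin{equation}\label{omega:eq}
 \E\,\omega_{u,e}\leq8\,\E\bigl(\omega_{u,e}\cdot[X\in\mathcal B]\bigr).
\end{equation}

Consider a set $X$ with $\omega_{u,e}(X)>0$. Put $H=H(ue,X)$ and $S=\{e\}\cup H$, so that $S\subseteq V_{t+1}\cup V_{t+2}$ and $|S|\leq3$. The factor $\rho_u$ is determined by $X\cap(V_1\cup\dots\cup V_t)$, and $\bar U_u$ depends only on $V_{\geq t+3}$ by (\ref{dep:eq}). Hence both are constant on $Q(X,S)$. By Lemma~\ref{stem:lem}$(ii)$, every $Y\in Q(X,S)$ also has $ue$ not clean and $H(ue,Y)=H$. It follows that the sets with $\omega_{u,e}>0$ are partitioned into families $Q(X,S)$ of size at most eight, on each of which $\omega_{u,e}$ is constant.

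To prove (\ref{omega:eq}), it suffices to show that each such family meets $\mathcal B$. If some star is thin at $X$, then $X$ itself is in $\mathcal B$. Otherwise, $\rho_u>0$ implies $u\subseteq X$. Since $H$ is active, we have $\hat h(S\cup u\cup R)>0$ for some $R\subseteq X$ that comes after $H$, and $u\cup R\subseteq X\setminus S$. Moreover, $S$ contains either two arcs of $V_{t+2}$, or the arc $e$ together with an arc of $V_{t+2}$ that does not continue it. Thus no superset of $S$ is in $\cT$, and all supersets of $S$ have nonnegative coefficients. By Lemma~\ref{cube:lem}, $h$ is nonzero somewhere in $Q(X,S)$. This proves (\ref{omega:eq}).

Now sum (\ref{omega:eq}) over $u$ and $e$. By Lemma~\ref{walk:lem} and the Cauchy--Schwarz inequality,
\[
 M=\E\,L_\emptyset\leq8\,\E\bigl(L_\emptyset\cdot[X\in\mathcal B]\bigr)\leq8\sqrt{6M\Pr[X\in\mathcal B]}.
\]
Hence $M\leq384\Pr[X\in\mathcal B]$.
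\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero:th}]
By Lemma~\ref{root:lem}, Corollary~\ref{dead:cor} and Lemma~\ref{charge:lem}, we have
\[
 1\leq10s+24\cdot384\,(s+10^{-6})+\frac1{100}\leq9226\,s+\frac1{50}.
\]
Therefore $s\geq0.98/9226>10^{-4}$.
\end{proof}

\begin{remark}
The factor $\log^2n$ in Theorem~\ref{main:th} arises because a layer has $D^2$ arcs and $D=\Theta(\log k)$. The width $D$ cannot be a constant. Indeed, the path count $p$ is admissible and vanishes whenever $X$ misses one of $V_1,\ldots,V_k$, so it is nonzero with probability at most $(1-2^{-D^2})^k$. A lower bound of $2^{\Omega(n)}$ for constant $\varepsilon$, if true, thus needs a different family $\cP$.
\end{remark}

\end{document}
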